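# The mod 2 cohomology of Kleinian groups, and the cohomology rings of subgroups of Bianchi groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkove, Lakeland and Rahm gave a formula for the mod 2 Betti numbers of finite index subgroups of non-Gaussian Bianchi groups. It contains the ranks of three undetermined spectral sequence differentials. We prove a splitting of the mod 2 cohomology of every discrete subgroup of $\mathrm{SL}_2(\mathbb C)$. It determines all three ranks, gives the Poincaré series of every lattice, and yields the cup product for every subgroup of every Bianchi group.

## 1. Introduction

Coefficients are $\mathbb F=\mathbb F_2$ unless stated otherwise. Let $\Gamma\subset \mathrm{SL}_2(\mathbb C)$ be discrete, let $X$ be hyperbolic 3-space, and let $M=\Gamma\backslash X$, an orientable 3-manifold. If $-1\notin\Gamma$, all stabilizers have odd order and $H^*(\Gamma)=H^*(M)$. **We assume throughout that $-1\in\Gamma$**, and put $G=\Gamma/\{\pm1\}$.

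For $x\in M$, let $\Gamma_x$ and $G_x$ be the stabilizers of a lift of $x$. Define
$$\Sigma=\{x: |G_x|\text{ is even}\},\qquad V=\{x:\Gamma_x\text{ contains a quaternion group }Q_8\}.$$
Then $\Sigma$ is a graph, the quotient of the non-central 2-torsion subcomplex, and $V\subset\Sigma$ is discrete. Let $L$ be the union of the components of $\Sigma$ that miss $V$. For a lattice, put
$$v=|V|,\qquad g=b_1(\Sigma),\qquad k=b_1(L),\qquad \beta^q=\dim H^q(M).$$
For $Y=\Sigma$ or $L$, put
$$c(Y)=\dim\ker\big(H_1(Y)\to H_1(M)\big),\qquad \rho(Y)=\operatorname{rank}\big(H_1^{lf}(Y)\to H_1^{lf}(M)\big),$$
where $H^{lf}$ is locally finite homology.

### Previous results

Schwermer and Vogtmann [SV] computed the homology of the five Euclidean Bianchi groups. Rahm [R1] gave formulas above degree 2 for finite index subgroups of the $\mathrm{PSL}_2$ Bianchi groups with units $\pm1$. For $\mathrm{SL}_2$, Berkove and Rahm [BR] computed the $E_2$ page of the equivariant spectral sequence and obtained partial results on $d_2$. See [R2] for a survey.

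The strongest result I know is Theorem 1 of Berkove, Lakeland and Rahm [BLR]. Let $\Gamma$ have finite index in $\mathrm{SL}_2(\mathcal O)$, where $\mathcal O\ne\mathbb Z[i]$ is an imaginary quadratic ring of integers. Suppose $v>0$, and let $m_Q$ be the number of points with $\Gamma_x\cong Q_8$. In our notation, their statement is
$$\dim H^q(\Gamma)=\begin{cases}
\beta^1+m_Q+k-r^{0,1}&q=1,\\
\beta^1+\beta^2+m_Q+k+v-1+c(\Sigma)-r^{0,1}-r^{0,2}&q=2,6,\dots,\\
\beta^1+\beta^2+k+2v-1+c(\Sigma)-r^{0,2}-r^{0,3}&q=3,7,\dots,\\
\beta^1+\beta^2+k+v+c(\Sigma)-r^{0,3}&q=4,8,\dots,\\
\beta^1+\beta^2+m_Q+k+c(\Sigma)-r^{0,1}&q=5,9,\dots.
\end{cases}\tag{1}$$
Here $r^{0,q}$ is the rank of $d_2^{0,q}$. They show that $r^{0,3}=0$ if $k=0$ and that $r^{0,2}=0$ if $c(\Sigma)=0$, and they note that $r^{0,1}$ can be recovered from the abelianization. Otherwise the ranks are left open.

Their proof uses Krämer's classification of the components of $\Sigma$ for the groups $\Gamma_0(\eta)$. For general finite index subgroups, (1) needs a correction (Example 2 below).

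### New results

Let $B$ be a union of small disjoint balls around the points of $V$, and set
$$R_0=H^*(M\setminus\Sigma),\quad R_1=H^*(M\setminus V,\Sigma\setminus V),\quad R_2=H^*(M\setminus\Sigma,B\setminus\Sigma),\quad R_3=H^*(M,\Sigma).$$
Let $e\in H^4(\Gamma)$ be any class with nonzero restriction to $\{\pm1\}$, for example the Chern class $c_2(\mathbb C^2)$.

**Theorem A.** *For every discrete $\Gamma\ni-1$ there is an isomorphism of graded $\mathbb F[e]$-modules*
$$H^*(\Gamma)\cong\mathbb F[e]\otimes\big(R_0^{*}\oplus R_1^{*-1}\oplus R_2^{*-2}\oplus R_3^{*-3}\big).$$

For a lattice, all dimensions follow from four subspaces of $H^1(\Gamma)=\operatorname{Hom}(\Gamma,\mathbb F)\supset H^1(M)$. Put
$$\begin{aligned}u_0&=\dim H^1(\Gamma),& u_1&=\dim\ker\big(H^1(M)\to H^1(L)\big),\\ u_2&=\dim\ker\Big(H^1(\Gamma)\to\prod_{p\in V}H^1(\Gamma_p)\Big),& u_3&=\dim\ker\big(H^1(M)\to H^1(\Sigma)\big).\end{aligned}$$

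**Theorem B.** *Let $\Gamma$ be a lattice with $\Sigma\neq\emptyset$, and let $\chi=\chi(M)$. Put $\kappa=1$ if $M$ is compact and $\nu=1$ if $V=\emptyset$; each is $0$ otherwise. The Poincaré series of $H^*(\Gamma)$ is $(1+u_0t+b_2t^2+\dots+b_5t^5+\kappa t^6)/(1-t^4)$, where*
$$\begin{aligned}
b_2&=u_0+u_1+\chi+v+k-2+\nu,& b_3&=u_1+u_2+\chi+2v+k-2+\nu+\kappa\nu,\\
b_4&=u_2+u_3+\chi+v+g-2+\kappa\nu,& b_5&=u_3+\chi+g-1+\kappa .
\end{aligned}$$

If $\Sigma=\emptyset$, Theorem A gives the series $\sum_q\beta^qt^q/(1-t)$.

**Theorem C.** *Let $\Gamma$ be a non-cocompact lattice with $\Sigma\ne\emptyset$. Then*
$$\boxed{\,r^{0,1}=\rho(\Sigma),\qquad r^{0,2}=c(\Sigma)-c(L),\qquad r^{0,3}=\rho(L).\,}$$
*If moreover $\Sigma$ is compact and $v>0$, as in the setting of (1), then*
$$\dim H^q(\Gamma)=\begin{cases}
\beta^1+g-\rho(\Sigma)&q=1,\\
\beta^1+\beta^2+g+v-1+c(L)-\rho(\Sigma)&q=2,6,\dots,\\
\beta^1+\beta^2+k+2v-1+c(L)-\rho(L)&q=3,7,\dots,\\
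\beta^1+\beta^2+k+v+c(\Sigma)-\rho(L)&q=4,8,\dots,\\
\beta^1+\beta^2+g+c(\Sigma)-\rho(\Sigma)&q=5,9,\dots.
\end{cases}$$

Both vanishing results of [BLR] follow at once.

Finally, **Theorem D** in Section 6 gives an explicit formula for the cup product. It covers every subgroup of every Bianchi group, including those over $\mathbb Z[i]$, and every discrete group with $V=\emptyset$. I do not determine the ring in the remaining cases. As in [BLR], topological data of the quotient remain an input.

Several ingredients have precedents. The periodicity class $c_2$, the separate treatment of $V$, and the use of $Sq^1$ appear in [BR]. Computing the first homology of an orbifold from the complement of its singular set is standard; compare [La]. Lemma 4 adapts the spin structure argument for lifting Kleinian groups to $\mathrm{SL}_2(\mathbb C)$; compare [Cu].

## 2. Local structure

Put $U=M\setminus\Sigma$, $M^\circ=M\setminus V$ and $\Sigma^\circ=\Sigma\setminus V$. Write $X_W$ for the preimage in $X$ of $W\subset M$. The finite subgroups of $\mathrm{SO}(3)$ give the following possibilities.

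| $G_x$ | branching orders | position of $x$ |
|---|---|---|
| cyclic of odd order $n$ | $(n,n)$ | $U$ |
| cyclic of even order $n$ | $(n,n)$ | $\Sigma^\circ$ |
| dihedral of order $2n$, $n$ odd | $(2,2,n)$ | $\Sigma^\circ$ |
| dihedral of order $2n$, $n$ even | $(2,2,n)$ | $V$ |
| $A_4,\ S_4,\ A_5$ | $(2,3,3),\ (2,3,4),\ (2,3,5)$ | $V$ |

The valence $d_x$ of $x$ in $\Sigma$ is the number of even branching orders. Thus $\Sigma^\circ$ is a properly embedded 1-manifold in $M^\circ$.

For $x\in\Sigma$, let $P_x$ be a small sphere around $x$ with its $d_x\geq1$ points on $\Sigma$ removed. Since $P_x$ is planar and noncompact, $H_1(P_x)$ is generated by loops around the punctures. Moreover the map $H_c^*(P_x)\to H^*(P_x)$ and all products in $H^*_c(P_x)$ vanish.

**Lemma 1.**

(a) *Multiplication by $e$ is an isomorphism $H^q(\Gamma_x)\to H^{q+4}(\Gamma_x)$ for $q\ge0$. Also $\dim H^2(\Gamma_x)=\dim H^1(\Gamma_x)$ and $\dim H^3(\Gamma_x)=1$.*

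(b) *If $x\in\Sigma$, inflation $H^1(G_x)\to H^1(\Gamma_x)$ is an isomorphism.*

(c) *If $x\notin V$, then $H^2(\Gamma_x)=\mathbb F$. Its generator is nonzero on $\{\pm1\}$, and multiplication by it is an isomorphism $H^q\to H^{q+2}$ for $q\geq 0$.*

(d) *If $x\in V$, restriction from $\Gamma_x$ to a cyclic subgroup $C\ni-1$ vanishes in degrees 2 and 3.*

*Proof.* (a) The group $\Gamma_x$ acts freely on $S^3$, and the Euler class $c_2$ is nonzero on $\{\pm1\}$. The Gysin sequence shows that $c_2$ gives periodicity and that $H^q(\Gamma_x)=H^q(\Gamma_x\backslash S^3)$ for $q\le3$. Hence $e|_{\Gamma_x}=c_2$. Poincaré duality gives the dimensions.

(b) The element $-1$ is a square in $\Gamma_x$.

(c) The Sylow 2-subgroup is cyclic and has a normal complement, so it has the same cohomology as $\Gamma_x$.

(d) In degree 3, the covering $C\backslash S^3\to\Gamma_x\backslash S^3$ has even degree. In degree 2, the map $H^2(C)\to H^2(\{\pm1\})$ is injective. Restriction from $\Gamma_x$ to $\{\pm1\}$ factors through $H^2(Q_8)$. This group is spanned by products of degree one classes, and these vanish on $\{\pm1\}$. ∎

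We work in the bounded below derived category of sheaves of $\mathbb F$-vector spaces; see [KS]. All functors are derived. We use two standard consequences of adjunction.

**(F1)** Let $j$ be an open inclusion. If the source is of the form $j_!A$ (that is, has zero stalks off the open set), or the target is of the form $j_*A$, then a morphism given on the open set extends uniquely.

**(F2)** A morphism to $A$ that vanishes off a closed set $Z$ factors through the local cohomology complex $\underline{R\Gamma}_ZA$. A morphism to a complex supported on $V$ is the same as a family of graded linear maps on stalk cohomology at the points of $V$.

Let $K$ be the direct image of $\mathbb F$ under $E\Gamma\times_\Gamma X\to M$. It has an associative, commutative product. We have $H^*(W;K)=H^*_\Gamma(X_W)$ for open $W$, and the stalk cohomology at $x$ is $H^*(\Gamma_x)$. In particular $H^*(M;K)=H^*(\Gamma)$. Define $\bar K$ in the same way using $G$. Inflation is a multiplicative morphism $\bar K\to K$.

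Let $i:U\to M^\circ$ and $j:M^\circ\to M$ be the inclusions. Put $D_0=i_*\mathbb F$, $D_1=i_!\mathbb F$, and
$$C_0=j_*i_*\mathbb F,\qquad C_1=j_*i_!\mathbb F,\qquad C_2=j_!i_*\mathbb F,\qquad C_3=j_!i_!\mathbb F .$$
Indices of $D$ are read modulo 2, and those of $C$ and $R$ modulo 4. Then $H^*(M;C_n)=R_n$. At $p\in V$, the stalk cohomologies of $C_0,\dots,C_3$ are $H^*(P_p)$, $H^*_c(P_p)$, $0$ and $0$.

**Lemma 2.** *There is a morphism $\sigma:C_0\to\bar K$ that is the identity of $\mathbb F$ on $U$ and identifies $C_0$ with the truncation $\tau_{\le1}\bar K$.*

*Proof.* Since $\bar K|_U=\mathbb F$, adjunction gives $\bar K\to C_0$. At $x\in\Sigma$ it induces $H^*(G_x)\to H^*(P_x)$, and the target vanishes above degree 1.

The group $G_x$ has a presentation with one generator $\gamma_l$ for each branching order $n_l$, and relations $\gamma_l^{n_l}=\prod_l\gamma_l=1$. So an element of $H^1(G_x)$ is an $\mathbb F$-valued function on the even branches with sum zero. This is also $H^1(P_x)$. Thus $\tau_{\le1}\bar K\to C_0$ is an isomorphism. Compose its inverse with $\tau_{\le1}\bar K\to\bar K$. ∎

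## 3. Two cohomology classes

**Lemma 3.** *For open $W\subset M^\circ$, the group $H^q_\Gamma(X_W,X_{W\cap U})$ vanishes for $q<2$ and equals $H^0(W\cap\Sigma^\circ)$ for $q=2$. The same holds for $G$, compatibly with inflation. Every class of degree 2 is the reduction of an integral class.*

*Proof.* With coefficients $\mathbb Z$ or $\mathbb F$, duality gives
$$H^q(X_W,X_{W\cap U})=H^{lf}_{3-q}(X_{W\cap\Sigma}).$$
This is equivariant because $\Gamma$ preserves orientation. The group vanishes for $q<2$. Hence the equivariant cohomology vanishes for $q<2$, and for $q=2$ it is the group of invariant locally finite 1-cycles on the graph $X_{W\cap\Sigma}$.

At a lift of $x\in\Sigma^\circ$, the two half-edges of $\Sigma^\circ$ at $x$ have the same odd number of lifts. This number is $1$ if $G_x$ is cyclic, and $n$ if $G_x$ is dihedral of order $2n$. So the invariant mod 2 cycles are exactly the preimages of unions of components of $W\cap\Sigma^\circ$. Orienting these components makes their preimages invariant integral cycles. ∎

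**Lemma 4.** *There is a class $z\in H^1(U;K)$ that is nonzero on $\{\pm1\}$ at every point. Its square extends to a class $y\in H^2(M^\circ;K)$ with the same property.*

*Proof.* Let $F=\Gamma\backslash\mathrm{SL}_2(\mathbb C)\to M$ be the frame bundle of the orbifold. Since $\mathrm{SL}_2(\mathbb C)\to X$ has fibre $S^3$, we have $H^1(U;K)=H^1(F|_U)$.

Give $U$ the smooth structure in which the projection from $X$ is $(w,h)\mapsto(w^n,h)\in\mathbb C\times\mathbb R$ near an axis of order $n$. Like every orientable 3-manifold, $U$ is parallelizable. Let $U'\subset U$ be the set where $G_x=1$. A parallelization gives a map $F|_{U'}\to\mathrm{GL}_3^+(\mathbb R)$. Pulling back the generator of $H^1$ gives a class that is nonzero on each fibre $\{\pm1\}\backslash S^3$.

The complement of $F|_{U'}$ in $F|_U$ is a submanifold of codimension 2. So the class extends if it vanishes on meridians. A meridian is a small circle around an axis in $X$, carrying a frame field that extends over the spanning disc. The projection has derivative $\operatorname{diag}(nw^{n-1},1)$, so the corresponding loop in $\mathrm{GL}_3^+(\mathbb R)$ makes $n-1$ full turns. It is null-homotopic because $n$ is odd. This gives $z$.

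The obstruction to extending $z^2$ is its coboundary
$$\delta(z^2)=Sq^1\delta z\in H^3_\Gamma(X_{M^\circ},X_U).$$
It vanishes because $\delta z$ is integral by Lemma 3. The restrictions to $\{\pm1\}$ do not depend on the point, since $X_U$ and $X_{M^\circ}$ are connected. ∎

## 4. The splitting

Theorem A follows by taking cohomology in the next proposition. The infinite sums below are finite in each degree, so they are also products.

**Proposition 5.** *There are morphisms $s_n:C_n[-n]\to K$, with $s_{n+4}=e\,s_n$, such that*
$$\bigoplus_{n\ge0}C_n[-n]\longrightarrow K$$
*is an isomorphism.*

*Proof.* **Step 1: splitting over $M^\circ$.** Let $s_0$ be $\sigma$ followed by inflation, and let $\phi_0=s_0|_{M^\circ}$. By (F1), the class $z$ defines $\phi_1:D_1[-1]\to K|_{M^\circ}$. Put $\phi_{n+2}=y\phi_n$. Then $\phi_n|_U=z^n$, and
$$\bigoplus_{n\ge0}\phi_n:\ \bigoplus_{n\geq 0} D_n[-n]\xrightarrow{\ \sim\ }K|_{M^\circ}.\tag{2}$$
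Indeed, at $x\in U$ we have $H^*(\Gamma_x)=\mathbb F[z]$. At $x\in\Sigma^\circ$ the odd summands vanish. There $\phi_0$ is an isomorphism onto degrees 0 and 1 by Lemmas 1(b) and 2, and $y$ gives periodicity by Lemma 1(c).

**Step 2: the link of a point $p\in V$.** Let $B_p$ be a small ball around $p$. The restriction
$$H^*(\Gamma_p)\to H^*(B_p\setminus p;K)=H^*_{\Gamma_p}(\mathbb P(\mathbb C^2))\tag{3}$$
is injective by the projective bundle theorem. We claim that for $q=2,3$ its image in degree $q$ is $\phi_1H_c^{q-1}(P_p)$.

By (2), the image of $u\in H^q(\Gamma_p)$ has the form $\phi_1(b)+\phi_2(a)$, with $b\in H_c^{q-1}(P_p)$ and $a\in H^{q-2}(P_p)$. By Lemma 1(d), $u$ has zero stalk at each point of $\Sigma^\circ\cap B_p$. So $a$ vanishes near every puncture of $P_p$, which forces $a=0$. This proves one inclusion. Equality follows by counting dimensions, using Lemmas 1 and 2:
$$\dim H^2(\Gamma_p)=\dim H^1(P_p)=\dim H^1_c(P_p),\qquad \dim H^3(\Gamma_p)=1=\dim H^2_c(P_p).$$

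**Step 3: extension over $V$.** Let $Q$ be the cone of $K\to j_*j^*K$. It is supported on $V$. By Step 2, the composite
$$C_1[-1]\xrightarrow{\ j_*\phi_1\ }j_*j^*K\to Q$$
vanishes on stalk cohomology. It is therefore zero by (F2), and $j_*\phi_1$ lifts to $s_1:C_1[-1]\to K$. By Step 2 again, $s_1$ maps the stalk cohomology at $p$ isomorphically onto $H^2(\Gamma_p)\oplus H^3(\Gamma_p)$. By Lemmas 1(b) and 2, $s_0$ does the same for degrees 0 and 1.

Extend $\phi_2,\phi_3$ to $s_2,s_3$ by (F1). Their sources have zero stalks on $V$. So at every $x\in M$, the morphisms $s_0,\dots,s_3$ together give an isomorphism onto $H^{\le3}(\Gamma_x)$. Define $s_{n+4}=es_n$ and apply Lemma 1(a). ∎

## 5. Dimensions and differentials

**Proof of Theorem B.** Let $h$ be the number of components of $\Sigma$, let $f$ be its number of ends, and let $A$ be the number of open arcs among the components of $\Sigma^\circ$. The other components of $\Sigma^\circ$ are the $k$ circles of $L$. We have
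$$h-g=\chi(\Sigma)=v-A+f,\qquad \sum_{p\in V}d_p=2A-f.\tag{4}$$
We claim that $\dim R_n^q$ is as follows.

| | $q=0$ | $q=1$ | $q=2$ | $q=3$ |
|---|---|---|---|---|
| $R_0$ | $1$ | $u_0$ | $u_0+\chi+v-A-1$ | $0$ |
| $R_1$ | $0$ | $u_1+A+k-1$ | $u_1+\chi+v+k-1+\kappa\nu$ | $\kappa\nu$ |
| $R_2$ | $\nu$ | $u_2+v-1+\nu$ | $u_2+\chi+v+g-h-1$ | $0$ |
| $R_3$ | $0$ | $u_3+h-1$ | $u_3+\chi+g-1+\kappa$ | $\kappa$ |

The manifold $U$ is connected and noncompact. Since $R_1^0=0$, Theorem A gives $H^1(U)=H^1(\Gamma)$, compatibly with $H^1(P_p)=H^1(\Gamma_p)$. Also $H^1(M^\circ)=H^1(M)$. The columns $q=0,1,3$ now follow from the long exact sequences of the three pairs.

The column $q=2$ follows from Euler characteristics. The duality $H^q(M,U)=H^{lf}_{3-q}(\Sigma)$ gives $\chi(R_0)=\chi+v-A$. Next,
$$\chi(R_1)=\chi(M^\circ)-\chi(\Sigma^\circ)=\chi+v-A.$$
Finally, by (4),
$$\chi(R_2)=\chi(R_0)-\sum_{p\in V}(2-d_p)=\chi-h+g=\chi(R_3).$$
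By Theorem A, the coefficient of $t^q$ in the numerator is $\sum_{n=0}^3\dim R_n^{q-n}$. Adding the entries gives the stated values. ∎

**Proof of Theorem C.** From $E_2$ on, the equivariant spectral sequence is the Leray spectral sequence of $E\Gamma\times_\Gamma X\to M$, that is, the hypercohomology spectral sequence of $K$. By Proposition 5 it is the direct sum of the spectral sequences of the $C_n[-n]$. We treat these in turn. The complex $C_3$ is a sheaf and contributes no differential.

*The summand $C_0$.* Its only cohomology sheaves are $\mathcal H^0=\mathbb F$ and $\mathcal H^1$. The triangle $\underline{R\Gamma}_\Sigma\mathbb F\to\mathbb F\to C_0$ therefore identifies $\underline{R\Gamma}_\Sigma\mathbb F$ with $\mathcal H^1[-2]$. It identifies $d_2^{0,1}$ with $H^2(M,U)\to H^2(M)$. By duality this is $H_1^{lf}(\Sigma)\to H_1^{lf}(M)$. So $r^{0,1}=\rho(\Sigma)$.

*The summand $C_2[-2]$.* Here $\mathcal H^0(C_2)=j_!\mathbb F$ and $\mathcal H^1(C_2)=j_!\mathbb F_{\Sigma^\circ}$. On $H^0(M;\mathcal H^1)$, the natural morphism $C_2\to C_0$ induces the inclusion $H_1^{lf}(L)\subset H_1^{lf}(\Sigma)$. On $H^2(M;\mathcal H^0)$ it induces the isomorphism $H^2(M,V)\to H^2(M)$. So this summand contributes $\rho(L)$ to $r^{0,3}$.

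*The summand $C_1[-1]$.* Here $\mathcal H^0(C_1)=C_3$, and the higher cohomology sheaves are supported on $V$. Thus $H^2(M;\mathcal H^1(C_1))=0$, and there is no contribution to $r^{0,3}$. The differential $d_2^{0,2}$ appears in the exact sequence
$$0\to R_3^1\to R_1^1\to\bigoplus_{p\in V}H^1_c(P_p)\xrightarrow{\ d_2\ }R_3^2 .$$
By the table and (4),
$$r^{0,2}=(2A-f-v)-(u_1+A+k-1)+(u_3+h-1)=g-k+u_3-u_1 .$$
Linear duality gives
$$u_1=\beta^1-k+c(L),\qquad u_3=\beta^1-g+c(\Sigma).\tag{5}$$
Hence $r^{0,2}=c(\Sigma)-c(L)$.

If $\Sigma$ is compact, the low degree exact sequences for $C_0$ and $C_2$ give
$$u_0=\beta^1+g-\rho(\Sigma),\qquad u_2=\beta^1+k-\rho(L).$$
Substituting these, (5) and $\chi=1-\beta^1+\beta^2$ in Theorem B gives the dimension formula. ∎

## 6. The cup product

For $a\in R_n$, write $az^n$ for $s_n(a)$. Thus $H^*(\Gamma)=\bigoplus_{n\ge0}R_nz^n$, and multiplication by $e$ raises the exponent by 4. The product has three ingredients.

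**Relative cup products.** By (F1), multiplication on $U$ extends uniquely to $\cup:D_m\otimes D_n\to D_{m+n}$. Unless $m\equiv n\equiv1\pmod 4$, it extends uniquely to $\cup:C_m\otimes C_n\to C_{m+n}$. These are the usual relative cup products.

In the remaining case, the product $C_1\otimes C_1\to C_1$ vanishes on stalk cohomology at $V$, because products in $H^*_c(P_p)$ vanish. By (F2) and the triangle $C_3\to C_1\to(C_1)_V$, it lifts to $C_3$. Composing with $C_3\to C_2$ defines $\cup:C_1\otimes C_1\to C_2$. The induced map $R_1\otimes R_1\to R_2$ does not depend on the lift, because $H_c^*(P_p)\to H^*(P_p)$ is zero.

**The edge term.** Let $\mathrm{res}:D_0\to\mathbb F_{\Sigma^\circ}[-1]$ be the projection to $\mathcal H^1$, which is integration over meridians. Let $\delta:\mathbb F_{\Sigma^\circ}[-1]\to D_1$ be the coboundary of the pair $(M^\circ,\Sigma^\circ)$. Define a locally constant function on $\Sigma^\circ$ by $\varepsilon(x)=|G_x|/2\bmod 2$, and put
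$$\mu(a,b)=\delta(\varepsilon\cdot\mathrm{res}\,a\cdot\mathrm{res}\,b).$$
This is a morphism $D_0\otimes D_0\to D_1[-1]$. For $m,n$ even, it extends uniquely by (F1) to $\mu:C_m\otimes C_n\to C_{m+n+1}[-1]$. Put $\mu=0$ if $m$ or $n$ is odd.

**The vertex term.** For $p\in V$, let $T_p^*=H^*(P_p)\oplus H_c^{*-1}(P_p)$. A class $a$ in $R_0$ or $R_1$ restricts to an element $a_p\in T_p$. The connecting maps $H^q(P_p)\to R_2^{q+1}$ and $H_c^q(P_p)\to R_3^{q+1}$ together give a map of degree 3,
$$\partial_p:T_p\to R_2z^2\oplus R_3z^3 .$$

Suppose $\Gamma_p=Q_8$, and label the three punctures by the elements $\xi\in\mathbb F_4^\times$. We name the elements of $T_p$ as follows.

- $[\xi]_1\in H^1(P_p)$ is the nonzero class that vanishes around the puncture $\xi$.
- $[\xi^2]_2\in H_c^1(P_p)$ is the coboundary of the puncture $\xi$.
- $w$ is the generator of $H_c^2(P_p)$.

This identifies $T_p^1$ and $T_p^2$ additively with $\mathbb F_4$. Fix $\zeta\in\mathbb F_4\setminus\mathbb F_2$. Define a symmetric bilinear map $\Lambda:T_p\times T_p\to T_p$ of degree $-3$ by
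$$\Lambda([\xi]_1,[\eta]_2)=\operatorname{Tr}(\zeta^2\xi\eta),\qquad \Lambda([\xi]_2,[\eta]_2)=[\xi\eta]_1,\qquad \Lambda([\xi]_d,w)=[\zeta\xi]_d\quad(d=1,2),$$
and by zero in the remaining bidegrees.

**Theorem D.** *Suppose that $V=\emptyset$, or that $M$ is noncompact and every $\Gamma_p$ with $p\in V$ is $Q_8$ or binary tetrahedral. Then $e$ and the splitting can be chosen so that, for $0\le m,n\le3$,*
$$(az^m)(bz^n)=(a\cup b)\,z^{m+n}+\mu(a,b)\,z^{m+n+1}+\sum_{p:\ \Gamma_p=Q_8}\partial_p\Lambda(a_p,b_p).$$
*The last sum is locally finite, and is present only when $m,n\le1$.*

The only finite subgroups of a Bianchi group that contain $Q_8$ are $Q_8$ and the binary tetrahedral group [BR, §3]. So the theorem applies to all subgroups of Bianchi groups containing $-1$. For these, $\varepsilon=1$ and the vertex type is determined by the valence. Hence *the ring $H^*(\Gamma)$ depends only on the topological pair $(M,\Sigma)$.*

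*Proof.* **Step 1: the choice of $e$.** The target of (3) is free over $H^*(\Gamma_p)$ on $1$ and the hyperplane class $y_0$, with $y_0^2=c_2$. Near $p$, write $y=\lambda y_0+u$ with $\lambda\in\mathbb F$ and $u\in H^2(\Gamma_p)$. Then $y^2=\lambda c_2+u^2$ lies in $H^4(\Gamma_p)$. So $y^2$ extends over $V$. Let $e$ be an extension. Then $s_n|_{M^\circ}=\phi_n$ for all $n$.

**Step 2: products over $M^\circ$.** We claim that, as morphisms,
$$\phi_m\cdot\phi_n=\phi_{m+n}\circ\cup+\phi_{m+n+1}\circ\mu.\tag{6}$$
If $m$ or $n$ is odd, the source has zero stalks off $U$. By (F1), the claim reduces to $z^mz^n=z^{m+n}$. If both are even, multiplication by powers of $y$ reduces the claim to $m=n=0$.

Put $\bar N=\underline{R\Gamma}_{\Sigma^\circ}\bar K$ and $N=\underline{R\Gamma}_{\Sigma^\circ}K$ on $M^\circ$. By Lemma 3, both lie in degrees $\ge2$, and inflation identifies their sheaves $\mathcal H^2$ with $\mathbb F_{\Sigma^\circ}$.

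The morphism $\sigma\cdot\sigma-\sigma\circ\cup$ vanishes on $U$, so it factors through $\bar N$. Its source $D_0\otimes D_0$ lies in degrees $\le2$. It therefore factors as
$$D_0\otimes D_0\xrightarrow{\ \mathrm{res}\otimes\mathrm{res}\ }\mathbb F_{\Sigma^\circ}[-2]\longrightarrow\mathcal H^2(\bar N)[-2]\to\bar K .$$
By Lemma 2, $\mathcal H^2(\bar N)=\mathcal H^2(\bar K)$. So the middle arrow is nonzero at $x$ exactly when the generator of $H^1(G_x)$ has nonzero square. This happens exactly when $\varepsilon(x)=1$.

It remains to identify the canonical morphism $\mathcal H^2(N)[-2]\to K$ with $\phi_1\circ\delta$. By (2),
$$N=\bigoplus_{n\text{ odd}}\underline{R\Gamma}_{\Sigma^\circ}D_1[-n].$$
The morphism $\delta:\mathbb F_{\Sigma^\circ}[-1]\to\underline{R\Gamma}_{\Sigma^\circ}D_1$ is an isomorphism on $\mathcal H^1$, since its cone $\underline{R\Gamma}_{\Sigma^\circ}\mathbb F$ is concentrated in degree 2. This gives the identification and proves (6).

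**Step 3: reduction to the vertices.** By (6), the morphism
$$s_m\cdot s_n-s_{m+n}\circ\cup-s_{m+n+1}\circ\mu$$
vanishes on $M^\circ$. If $m$ or $n$ is 2 or 3, it is zero by (F1). Otherwise we choose a factorization through $\underline{R\Gamma}_VK$.

By the Thom isomorphism, $H^*_p(K)=H^*(\Gamma_p)\,\theta$, where $\theta$ is the Thom class of the fixed point and has degree 3. Identify $T_p$ with $H^{\le3}(\Gamma_p)$ by $s_0$ and $s_1$. By (F2), the product formula then holds with a last term of the form
$$\sum_{p\in V}\Lambda_p(a_p,b_p)\,\theta,$$
for some bilinear maps $\Lambda_p:T_p\times T_p\to T_p$ of degree $-3$. Since it comes from an identity of morphisms, this formula also holds on $B_p$ with supports in closed sets containing $p$.

Next we show that $u\theta=\partial_pu$ for $u\in T_p$. For $u=1$, both sides are the only nonzero element of $H^3_p(K)$. For general $u$, multiply $\partial_p1$ by $u$ and use the cases $(m,n)=(2,0),(2,1)$, with support at $p$. The cup term is $\partial_pu$. The edge term occurs only when $|u|\le1$, and then it lies in $H_p^{|u|}(C_3)=H_c^{|u|-1}(P_p)=0$.

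Products with $1\in H^0(\Gamma)$ need no correction. In bidegree $(3,3)$, the vertex term lies in $R_3^3z^3$, which is zero when $M$ is noncompact. For the binary tetrahedral group $T_p^1=T_p^2=0$, so it contributes nothing. By commutativity, it remains to compute $\Lambda_p$ for $\Gamma_p=Q_8$ in bidegrees $(1,2),(1,3),(2,2),(2,3),(3,2)$.

**Step 4: the vertex $Q_8$.** Locally, $X$ is the sum of three axes $\ell_\xi$, and $Q_8$ acts on $\ell_\xi$ by the character $[\xi]_1$. Let $I_\xi\subset B_p$ be the image of $\ell_\xi$, a ray starting at $p$. Then $H^*_{I_\xi}(B_p;K)=H^*(Q_8)\,\tau_\xi$, where $\tau_\xi$ is the Thom class of the axis.

The class $\tau_\xi$ is the product of the Thom classes of the two coordinate planes containing $\ell_\xi$. The class $\theta$ is the product of those of all three planes. If $\xi\ne\eta$, the third element of $\mathbb F_4^\times$ is $\xi^2\eta^2$. Hence
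$$\theta=[\xi]_1\tau_\xi\ \text{ in }H^3_{I_\xi},\qquad \tau_\xi\tau_\eta=[\xi^2\eta^2]_1\theta\ \text{ in }H^4_p\quad(\xi\ne\eta).\tag{7}$$

With supports in $I_\xi$, the summands have the following cohomology.

- For $C_0$ it is zero.
- For $C_1$ it is the cohomology of a meridian circle, shifted up by one. It has a basis $\alpha_\xi=\delta1$, $\omega_\xi$ in degrees 1 and 2.
- For $C_2$ it is $H^{*-1}(P_p)$.
- For $C_3$ it is zero in degree 0.

So $\tau_\xi=s_1(\alpha_\xi)$, and $H^3_{I_\xi}(B_p;K)$ has the basis $s_1(\omega_\xi),\theta$.

Restricting $\tau_\xi$ to $p$ shows that $[\xi^2]_2$ is the product of the two characters other than $[\xi]_1$. With the standard presentation $H^{\le 3}(Q_8)=\mathbb F[x_1,x_2]/(x_1^2+x_1x_2+x_2^2,\ x_1^2x_2+x_1x_2^2)$, this gives
$$[\xi]_1[\eta]_1=[\xi\eta]_2,\qquad [\xi]_1[\eta]_2=\operatorname{Tr}(\xi\eta)\,w .$$

*Bidegree $(1,2)$.* Step 3 gives
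$$[\eta]_1\tau_\xi=s_1([\eta]_1\cup\alpha_\xi)+\Lambda_p([\eta]_1,[\xi^2]_2)\,\theta.\tag{8}$$
Taking $\eta=\xi$ and using (7), we get $\Lambda_p([\xi]_1,[\xi^2]_2)=1$ for all $\xi\neq0$. These are three independent conditions on a four-dimensional space of bilinear forms. The two solutions are
$$\Lambda_p([\xi]_1,[\eta]_2)=\operatorname{Tr}(\zeta_p^2\xi\eta),\qquad\zeta_p\in\{\zeta,\zeta^2\}.$$
Taking $\eta=\zeta_p\xi$ in (8) now gives
$$s_1(\omega_\xi)=[\zeta_p\xi]_1\tau_\xi .\tag{9}$$
In particular $(\omega_\xi)_p=w$.

We may add to $s_1$ the morphism through $\underline{R\Gamma}_pK$ that sends $w$ to $\theta$. The result is another lift of $j_*\phi_1$. By (7) and (9), this replaces $\zeta_p$ by $\zeta_p+1=\zeta_p^2$. So we may choose $s_1$ with $\zeta_p=\zeta$ for every $p$.

*Bidegree $(1,3)$.* We have $[\eta]_1\cup\omega_\xi\in H^3_{I_\xi}(B_p;C_1)=0$. By (7) and (9),
$$[\eta]_1\,s_1(\omega_\xi)=[\zeta\xi\eta]_2\tau_\xi=[\zeta\eta]_1\theta .$$
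Multiplication by $[\xi]_1$ is injective on $H^1(Q_8)$, so $H^4_p\to H^4_{I_\xi}$ is injective. Hence $\Lambda_p([\eta]_1,w)=[\zeta\eta]_1$.

*Bidegrees $(2,2),(2,3),(3,2)$.* Take classes with coefficients in $C_1$ and supports in $I_\xi$ and $I_\eta$, where $\xi\ne\eta$. Their product is supported at $p$. Its cup term vanishes, because it factors through $H^*_p(C_3)\to H^*_p(C_2)$, which is the zero map $H_c^{*-1}(P_p)\to H^{*-1}(P_p)$. So the product equals the vertex term. By (7) and (9),
$$s_1(\alpha_\xi)\,s_1(\alpha_\eta)=[\xi^2\eta^2]_1\theta,\qquad s_1(\omega_\xi)\,s_1(\alpha_\eta)=[\zeta\eta^2]_2\theta,$$
and the same holds in the opposite order. We have $(\alpha_\xi)_p=[\xi^2]_2$, and the tensors $[\xi^2]_2\otimes[\eta^2]_2$ with $\xi\ne\eta$ span $T_p^2\otimes T_p^2$. Therefore $\Lambda_p=\Lambda$ in these bidegrees too. ∎

## 7. Examples

**Example 1: the Gaussian integers.** This case is excluded in [BR] and [BLR]; the full Bianchi group was treated by hand in [SV]. The group $\mathrm{PSL}_2(\mathbb Z[i])$ is the rotation subgroup of the reflection group of the pyramid above the unit hemisphere and over the square $[0,\frac12]^2$. Its finite vertices have types $(2,2,2)$, $(2,2,3)$, $(2,2,3)$ and $(2,3,3)$.

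So $M\cong\mathbb R^3$, and $\Sigma$ is the disjoint union of an infinite tripod and a ray. Hence $\chi=1$, $v=2$, $k=g=0$, $u_0=2$ and $u_1=u_2=u_3=0$. Theorem B gives
$$\sum_q\dim H^q(\mathrm{SL}_2(\mathbb Z[i]))\,t^q=\frac{1+2t+3t^2+3t^3+t^4}{1-t^4}.$$

**Example 2: a correction to (1).** Comparing with Theorem C shows that (1) holds exactly when $g=m_Q+k$. This is true for the component types listed in [BLR] for $\Gamma_0(\eta)$. It can fail for other congruence subgroups.

For $\mathrm{SL}_2(\mathbb Z[\sqrt{-2}])$, the graph $\Sigma$ is connected and has one $Q_8$ vertex and one binary tetrahedral vertex (see [SV]; this is type $(\rho)$ of [BR]). Let $\Gamma'$ be the kernel of
$$\mathrm{SL}_2(\mathbb Z[\sqrt{-2}])\to\mathrm{SL}_2(\mathbb F_3)\to\mathbb Z/3,$$
where the first map is reduction modulo $1+\sqrt{-2}$. Every nontrivial normal subgroup of the binary tetrahedral group contains $-1$. So that group maps isomorphically onto $\mathrm{SL}_2(\mathbb F_3)$.

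The group $\Gamma'$ contains all elements of order 4, so $\mathbb Z/3$ acts on its graph $\Sigma'$ with quotient $\Sigma$. The tetrahedral vertex has one preimage and the quaternion vertex has three. All four have stabilizer $Q_8$. The action has a fixed point and a connected quotient, so $\Sigma'$ is connected.

Thus $m_Q=4$, $k=0$ and $g=3$. We obtain $\dim H^1(\Gamma')=\beta^1+3-r^{0,1}$, whereas (1) gives $\beta^1+4-r^{0,1}$.
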